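# The Borel–Serre bordification of a loop group is a product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patnaik and Satpathy attached a Borel–Serre type bordification to the symmetric space of a real loop group and found the homotopy type of its boundary. We show that the bordification is the product of its boundary with a plane triangle, equivariantly for the arithmetic loop group $\Gamma$, and that the boundary is homeomorphic to $\mathbb R^{\mathbb N}$. The action of $\Gamma$ is proper and the quotient is metrizable. The Hausdorff property of this quotient had been reduced to a Siegel finiteness hypothesis, which we show to be false. We also prove an affine version of Behrend's theorem on complementary polyhedra. As an application, we show that the real cohomology of $\Gamma$ is finite-dimensional in each degree, and we compute it for the loop group of $\mathrm{SL}_2$.

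## 1. Introduction

Let $\widehat G$ be Garland's central extension of the $\mathbb R((t))$-points of a simple Chevalley group [Ga1], with "maximal compact" subgroup $K$ and integral subgroup $\Gamma$. Let $X=K\backslash\widehat G^+$ be the loop symmetric space, on which the loop rotation parameter $q=e^{-r}$ ranges over $(0,1)$. Patnaik and Satpathy [PS] add to $X$ a component $\mathbf e(P)$ for each proper rational parabolic $P$, obtaining a space
$$\overline X=X\sqcup\partial .$$
Their main theorem states that $\overline X$ is Hausdorff, that $\widehat G_{\mathbb Q}$ acts on it by homeomorphisms, and that $\partial$ has the homotopy type of the rational affine building. They leave open whether $\overline X/\Gamma$ is Hausdorff, and whether $\overline X$ has an equivariant retraction like Saper's [PS, §1.2.8]. We prove that:

- a) $\overline X$ is $\Gamma$-equivariantly the product of $\partial$ with a triangle, and $\partial\cong\mathbb R^{\mathbb N}$;
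- b) $\Gamma$ acts properly, and $\overline X/\Gamma$ is the product of a compact metrizable space with that triangle;
- c) this compact space computes the cohomology of $\Gamma$.

There is no restriction on $r$. We recall the classical picture in §1.1 and state the results in §1.2.

### 1.1. The finite-dimensional case

An arithmetic subgroup of a semisimple group acts properly and cocompactly on the Borel–Serre bordification [BS]. The symmetric space has a partition indexed by rational parabolics. It can be obtained by truncation, following Arthur and Langlands [Ar], or by semi-stability, following Harder–Narasimhan, Stuhler, Grayson, Behrend and Chaudouard (see [Gr], [Be], [Ca], [Ch]). Saper [Sa] extended the partition to a tiling of the bordification. By shrinking the toral coordinates in each tile, he retracted the bordification onto the central tile.

We use the same shrinking, and the affine pieces introduced in [PS]. The new point is that, modulo the center, the loop symmetric space has a locally finite tiling with *no central tile*. The shrinking then has no fixed points, and it sweeps out the whole space from the boundary.

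### 1.2. The case of loop groups

**1.2.1. The product decomposition.** Let $Z\cong\mathbb R_{>0}$ be the connected center of $\widehat G$, and let $\deg:X\to\mathbb R$ be the degree of instability of [PS] (see §3.5). Extend $q$ and $q\tanh\deg$ by zero on $\partial$. Put
$$\Theta=\{(q,p)\in\mathbb R^2:\ |p|<q<1\}\cup\{(0,0)\}.$$

**Theorem A.** *There is a $\Gamma$-equivariant retraction $\mathsf b:\overline X\to\partial$, constant on $Z$-orbits, such that*
$$(\mathsf b,q):\overline X/Z\to\partial\times[0,1)\qquad\text{and}\qquad(\mathsf b,\,q,\,q\tanh\deg):\overline X\to\partial\times\Theta$$
*are homeomorphisms.*

**Corollary.**

1. *For every $r>0$, the slice $\{q=e^{-r}\}/Z$ is $\Gamma$-equivariantly homeomorphic to $\partial$. In particular $\partial\cong\mathbb R^{\mathbb N}$.*
2. *Let $0<q_0\le q_1<1$. Both $\partial$ and the cocompact semi-stable set $\{q_0\le q\le q_1,\ 0\le\deg\le1\}\subset X$ are $\Gamma$-equivariant strong deformation retracts of $\overline X$.*

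Part (2) gives the Saper-type retraction asked for in [PS]. Part (1) is a precise form of Garland's suggestion, reported in [PS, §1.2.2], that a slice with large $r$ should lie entirely near the boundary.

**1.2.2. Arithmetic quotients.** The group $\Gamma$ is the stabilizer of a lattice $V_{\mathbb Z}$. We give it the topology of pointwise convergence on the discrete set $V_{\mathbb Z}$. An action is *proper* if it is jointly continuous and $(x,\gamma)\mapsto(x,x\gamma)$ is closed with compact fibers.

**Theorem B.** *The group $\Gamma$ acts properly, with finite stabilizers, on $\overline X$ and on $\overline X/Z$. The space $\partial/\Gamma$ is compact and metrizable, and*
$$\overline X/\Gamma\cong(\partial/\Gamma)\times\Theta,\qquad \overline X/Z\Gamma\cong(\partial/\Gamma)\times[0,1).$$
*The quotient of $\overline X$ by any closed subgroup of $\Gamma$ is Hausdorff.*

Quasi-compactness of $\partial/\Gamma$ is proved in [PS, §6.2]. In [PS, §6.3] the Hausdorff property is reduced to a finiteness condition (SF), which for large $r$ is reduced to a condition (SF-U) on the pro-unipotent radical. Both conditions are false (§4.4), so a different argument is needed.

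**1.2.3. Canonical pairs.** Patnaik and Satpathy ask for affine analogues of Behrend's theorem and of the Langlands combinatorial lemma [PS, §§1.2.5, 3.5]. The second is given in §3.3. The first is the following, with terms defined in §3.1.

**Theorem C.** *An orthogonal family $(H_C)$ on a building of untwisted affine type has a canonical residue if and only if $\delta(H_C)<0$. The canonical residue is then unique.*

For the family attached to a point of $X$, this can also be deduced from the theorem of canonical pairs in [PS] by a central translation. Our proof applies to arbitrary families. It minimizes a strongly convex function on the building, as Cornut [Co] does for Harder–Narasimhan filtrations on modular lattices of finite length.

**1.2.4. Cohomology.** A *discrete module* is a real representation of $\Gamma$ in which every vector has open stabilizer. Let $H^*(\Gamma,-)$ be the derived functors of invariants on such modules. For spaces we use sheaf cohomology.

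**Theorem D.**

1. *A discrete module $M$ determines a sheaf $\widetilde M$ on $\partial/\Gamma$, and $H^*(\Gamma,M)\cong H^*(\partial/\Gamma,\widetilde M)$. In particular $H^*(\Gamma,\mathbb R)\cong H^*(X/\Gamma,\mathbb R)\cong H^*(\overline X/\Gamma,\mathbb R)$.*
2. *Each $H^n(\Gamma,\mathbb R)$ is finite-dimensional.*
3. *For the loop group of $\mathrm{SL}_2$, the dimensions in degrees $0,1,2$ are $1,0,2$. For $n\ge3$,*
$$\dim_{\mathbb R}H^n(\Gamma,\mathbb R)=4\dim_{\mathbb C}S_{2n},$$
*where $S_{2n}$ is the space of cusp forms of weight $2n$ for $\mathrm{SL}_2(\mathbb Z)$.*

**1.2.5. Loose ends.** As in [PS], we work over $\mathbb Q$ and in untwisted type. In higher rank we obtain a spectral sequence for $H^*(\Gamma,\mathbb R)$ (§6.2), but we do not determine its differentials.

# Part I. Loop groups and canonical pairs

## 2. Loop groups and the bordification

**2.1. Roots.** Let $I=\{1,\dots,\ell+1\}$ index an untwisted affine Cartan matrix, and let $\mathfrak h$ be the real extended Cartan subalgebra, of dimension $\ell+2$. Write $\alpha_i$, $\check\alpha_i$, $s_i$ for the simple roots, coroots and reflections. Let $W$ be the Weyl group, $|w|$ the length of $w$, and $\rho$ the sum of the fundamental weights.

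Let $\delta=\sum d_i\alpha_i$ be the minimal imaginary root and $\mathbf c=\sum\check d_i\check\alpha_i$ the central element. The $\check\alpha_i$ span $\ker\delta$, and the $\alpha_i$ together with $\rho$ form a basis of $\mathfrak h^*$. We write $H\ge H'$ if $H-H'\in\sum\mathbb R_{\ge0}\check\alpha_i$.

The letter $J$ denotes a proper subset of $I$. We have $\mathfrak h=\mathfrak h(J)\oplus\mathfrak h_J$, where $\mathfrak h(J)$ is spanned by the $\check\alpha_j$, $j\in J$, and $\mathfrak h_J=\bigcap_{j\in J}\ker\alpha_j$. Write $H=H(J)+H_J$ accordingly. Then
$$\delta(H)=\sum_{i\notin J}d_i\,\alpha_i(H_J).\tag{2.1}$$
Let $\rho(J)$ be half the sum of the positive roots supported on $J$. The weight $\rho_J=\rho-\rho(J)$ is dominant, and $\rho_J(H)=\rho(H_J)$.

**2.2. The groups.** Fix a dominant integral weight $\lambda$ with $\lambda(\mathbf c)>0$. Let $V$ be the irreducible real module of highest weight $\lambda$, with Garland's lattice $V_{\mathbb Z}$, positive definite inner product, and primitive highest weight vector $v_\lambda$ of norm one.

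The group $\widehat G\subset\operatorname{Aut}V$ is generated by the elements $\chi_\alpha(f)$, where $\alpha$ is a root of the finite root system and $f\in\mathbb R((t))$. Its subgroup of isometries is $K$, and $\Gamma=\{\gamma\in\widehat G:\gamma V_{\mathbb Z}=V_{\mathbb Z}\}$. Also $\widehat G^+=\widehat G\exp\{H:\delta(H)<0\}$ and $Z=\exp\mathbb R\mathbf c$.

Let $P_J=M_JA_JU_J$ be the standard parabolics, with $B=P_\varnothing$ and $U=U_\varnothing$. Each $M_J$ is a finite-dimensional semisimple group with finitely many components. Put $X_J=(K\cap M_J)\backslash M_J$. We use the following facts from Garland's work ([Ga1], [Ga2]; see [PS, §3] for detailed references).

**(F1)** There is a Bruhat decomposition $\widehat G=\bigsqcup_w BwB$. The rational building has the countable chamber set $\widehat G_{\mathbb Q}/B_{\mathbb Q}=\Gamma/(\Gamma\cap B)$. The Weyl distance from $\gamma$ to $\gamma'$ is the $w$ with $\gamma^{-1}\gamma'\in BwB$.

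**(F2)** The map $((K\cap M_J)m,H,u)\mapsto Km\exp(H)u$ is a homeomorphism
$$X_J\times\{H\in\mathfrak h_J:\delta(H)<0\}\times U_J\to X.$$
The case $J=\varnothing$ defines $H(x)\in\mathfrak h$. In general the middle coordinate of $x$ is $H(x)_J$, and $H(x)(J)$ depends only on the first coordinate $z$. We denote it by $H(z)$. The function $q(x)=e^{\delta(H(x))}$ is $\widehat G$-invariant.

**(F3)** Grade $V$ by giving the weight $\lambda-\sum n_i\alpha_i$ the degree $\sum_{i\notin J}n_i$. The part $V_{J,N}$ of degree at most $N$ is finite-dimensional and $P_J$-stable. The image $U_{J,N}$ of $U_J$ in $\mathrm{GL}(V_{J,N})$ is a connected unipotent group, and $U_J=\varprojlim U_{J,N}$ as a topological group. Moreover $U\cong\mathbb R^{\mathbb N}$, and $U=\Omega\cdot(\Gamma\cap U)$ for a compact set $\Omega$.

**2.3. Parabolic subgroups of $\Gamma$.** Write $\Gamma_J$, $\Gamma_{M_J}$, $\Gamma_{U_J}$ for the intersections of $\Gamma$ with $P_J$, $M_J$, $U_J$. The group $\Gamma_{M_J}$ is an arithmetic subgroup of $M_J$ containing the integral points of the corresponding Chevalley group [PS, §3.6].

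**Lemma.** *We have $\Gamma_J=\Gamma_{M_J}\ltimes\Gamma_{U_J}$, and $U_J=\Omega_J\Gamma_{U_J}$ with $\Omega_J$ compact. The subgroup $\Gamma_U$ is open in $\Gamma$, and hence so is every $\Gamma_J$.*

*Proof.* The lattice $V_{\mathbb Z}$ is graded as in (F3). The Levi factor preserves the grading, and $U_J$ acts trivially on the associated graded space. So the Levi component of an element of $\Gamma_J$ lies in $\Gamma$. Taking determinants on the $\mathfrak h_J$-weight spaces shows that its $A_J$-part is trivial. This gives the semidirect product.

Write $u\in U_J$ as $\omega\gamma$ with $\omega\in\Omega$ and $\gamma\in\Gamma_U$. Let $\bar\omega$ be the Levi component of $\omega$. That of $\gamma$ is then $\bar\omega^{-1}$, so $u=(\omega\bar\omega^{-1})(\bar\omega\gamma)$ is a factorization of the required kind.

Finally take $J=\{j:\lambda(\check\alpha_j)=0\}$, so that $P_J$ is the stabilizer of $\mathbb Rv_\lambda$. An element of $\Gamma$ fixing $V_{J,N}$ pointwise lies in $\Gamma_J$, and its $M_J$-component also fixes $V_{J,N}$. For large $N$ the group $M_J$ acts faithfully on $V_{J,N}$, so the element lies in $U$. ∎

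**2.4. The bordification.** The boundary $\partial$ is the disjoint union of the $\mathbf e(P)$, where $\mathbf e(P_J)=X_J\times U_J$ and $\mathbf e(P)\gamma=\mathbf e(\gamma^{-1}P\gamma)$. The group $Z$ acts trivially on $\partial$. Put $Y=X/Z$, and let
$$\pi:\overline X\to\overline Y=\overline X/Z=Y\sqcup\partial$$
be the projection. On $Y$ we replace the coordinate $H_J$ by the numbers $\sigma_i=e^{\alpha_i(H_J)}$, $i\notin J$. Set
$$\Sigma_J=\Big\{\sigma\in\mathbb R_{\ge0}^{I\setminus J}:\ \prod_{i\notin J}\sigma_i^{d_i}<1\Big\}.$$
The topology constructed in [PS, §§5.1–5.2] has the following properties, which determine it.

**(B1)** The corner $\overline Y_J=Y\sqcup\bigsqcup_{J'\supset J}\mathbf e(P_{J'})$ is open, and (F2) extends to a homeomorphism $\overline Y_J\cong X_J\times\Sigma_J\times U_J$. In these *$J$-coordinates*, $\mathbf e(P_{J'})$ is the set where $\sigma_i=0$ exactly for $i\notin J'$.

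**(B2)** The group $\Gamma$ acts by homeomorphisms, and the translates of $\overline Y_\varnothing$ cover $\overline Y$.

**(B3)** The set $X$ is open in $\overline X$. The preimages of the neighborhoods in $\overline Y$ of a boundary point form a neighborhood basis in $\overline X$.

Thus $\overline Y$ is second countable and $Y$ is dense. By (2.1), $q=\prod\sigma_i^{d_i}$ on $\overline Y_J$. For $m\in\Gamma_{M_J}$ and $v\in\Gamma_{U_J}$ we have
$$(z,\sigma,u)\,mv=(zm,\ \sigma,\ m^{-1}umv).\tag{2.2}$$

**2.5. Change of coordinates.** Let $J\subset J'$. For $x=K\exp(H)u$, the pair $(z^J,u^J)$ of $J$-coordinates carries the same information as $(H(J),u)$. Also $H(J')=H(J)+H_J(J')$, and $H_J(J')$ is determined by the $\sigma^J_i$ with $i\in J'\setminus J$. It follows that $(z^{J'},u^{J'})$ and $\big(z^J,(\sigma_i^J)_{i\in J'\setminus J},u^J\big)$ determine each other, and
$$\sigma_i^J=\sigma_i^{J'}\,e^{\alpha_i(H_J(J'))}\qquad(i\notin J').\tag{2.3}$$
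By continuity these statements hold on all of $\overline Y_{J'}$. If $\sigma^J_i=1$ for all $i\in J'\setminus J$, then $H_J(J')=0$.

## 3. Orthogonal families and canonical pairs

**3.1. Definitions.** Let $\mathcal I$ be a building of type $W$, not necessarily thick. An *orthogonal family* assigns to each chamber $C$ an element $H_C\in\mathfrak h$ such that
$$H_{C'}-s_iH_C\in\mathbb R_{\ge0}\,\check\alpha_i\quad\text{whenever $C\ne C'$ are $i$-adjacent.}\tag{3.1}$$
If $\mathcal I$ is the Coxeter complex, this says that $(wH_w)_{w\in W}$ is an orthogonal family in the sense of [PS, §3.5], the affine analogue of a complementary polyhedron.

By (3.1), $H_{C'}-H_C\in\mathbb R\check\alpha_i$. So $r=-\delta(H_C)$ is independent of $C$. For a residue $R$ of type $J$, the element $H_R=(H_C)_J$ is independent of $C\in R$. We call $R$ *canonical* if

- (a) $H_C\ge H_R$ for all $C\in R$, and
- (b) $\alpha_i(H_R)<0$ for all $i\notin J$.

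**3.2. Two inequalities.** For families coming from $X$, the first inequality below is essentially due to Garland. The second is a variant of one in [PS, §4.3], which follows Schieder [Sc].

**Lemma.**

1. *If the Weyl distance from $C$ to $C'$ is $w$, then $H_{C'}\ge w^{-1}H_C$.*
2. *If $R$ satisfies* (a) *and $\alpha_i(H_R)\le0$ for all $i$, then $H_{C'}\ge H_R$ for every chamber $C'$.*

*Proof.* (1) Apply (3.1) along a minimal gallery of type $(i_1,\dots,i_n)$. This expresses $H_{C'}-w^{-1}H_C$ as a non-negative combination of the coroots $s_{i_n}\cdots s_{i_{k+1}}\check\alpha_{i_k}$. These are positive because the word is reduced.

(2) Let $C\in R$ be the chamber nearest to $C'$. The Weyl distance $w$ from $C$ to $C'$ then satisfies $w^{-1}\check\alpha_j>0$ for $j\in J$. Hence $w^{-1}(H_C-H_R)\ge0$. Since $H_R$ is antidominant,
$$H_{C'}\ge w^{-1}H_C\ge w^{-1}H_R\ge H_R.\qquad∎$$

**3.3. Minimizing on an alcove.** Give $\mathfrak h^*$ the invariant form with $(\delta,\mu)=\mu(\mathbf c)$. Define $\mu^\sharp\in\mathfrak h$ by $\xi(\mu^\sharp)=(\xi,\mu)$. Consider the paraboloid
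$$\mathcal A=\{\mu:\mu(\mathbf c)=1,\ (\mu,\mu)=0\}=\{\lambda_{\ell+1}+\nu-\tfrac12|\nu|^2\delta\},$$
where $\lambda_{\ell+1}$ is the affine fundamental weight and $\nu$ runs over the span of $\alpha_1,\dots,\alpha_\ell$.

The coordinate $\nu$ makes $\mathcal A$ a Euclidean space, with $d(\mu,\mu')^2=-2(\mu,\mu')$. The group $W$ acts on it as an affine reflection group, with fundamental alcove $\Delta=\{\mu\in\mathcal A:\mu(\check\alpha_i)\ge0\text{ for all }i\}$ [Ka, Ch. 6]. For $\mu\in\Delta$ put $J(\mu)=\{j:\mu(\check\alpha_j)=0\}$.

Let $\delta(H)=-r<0$. Then $\mu\mapsto\mu(H)$ is a quadratic polynomial in $\nu$ with leading term $\frac r2|\nu|^2$.

**Lemma.**

1. *A point $\mu\in\Delta$ with $J(\mu)=J$ minimizes this function on $\Delta$ if and only if $H\ge H_J$ and $H_J+r\mu^\sharp\in\mathbb R\mathbf c$.*
2. *For each $J$ there is a unique $\mu\in\mathcal A$ with $H_J+r\mu^\sharp\in\mathbb R\mathbf c$. It lies in $\Delta$ with $J(\mu)=J$ if and only if $\alpha_i(H_J)<0$ for all $i\notin J$.*

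*Proof.* (1) Since $\delta(\mu^\sharp)=1$, we can write $H+r\mu^\sharp=\sum k_i\check\alpha_i$. For $\mu'\in\Delta$,
$$\mu'(H)-\mu(H)=\sum_ik_i\,(\mu'-\mu)(\check\alpha_i)+\tfrac r2\,d(\mu,\mu')^2 .$$
Along a segment from $\mu$, the first term is linear and the second is quadratic. So $\mu$ is a minimum exactly when the first term is non-negative on $\Delta$.

The numbers $\check d_i\,\mu'(\check\alpha_i)$ are barycentric coordinates on $\Delta$. The condition therefore says that $k_i/\check d_i$ takes its least value $\kappa$ at every $i\notin J$. Equivalently,
$$H\in\kappa\mathbf c-r\mu^\sharp+\sum_{j\in J}\mathbb R_{\ge0}\check\alpha_j\quad\text{for some }\kappa.$$
Now $\alpha_i(\mu^\sharp)$ is a positive multiple of $\mu(\check\alpha_i)$. So $\mu^\sharp\in\mathfrak h_J$, and (1) follows.

(2) The map $\mu\mapsto-r\mu^\sharp$ is a bijection from $\mathcal A$ onto $\{\delta=-r\}/\mathbb R\mathbf c$. The rest follows from the same remark on $\alpha_i(\mu^\sharp)$. ∎

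A strictly convex function has exactly one minimum on $\Delta$. With (2.1), this gives an affine Langlands lemma.

**Corollary.** *For $H\in\mathfrak h$, the number of $J\subsetneq I$ such that $H\ge H_J$ and $\alpha_i(H_J)<0$ for all $i\notin J$ is $1$ if $\delta(H)<0$, and $0$ otherwise.*

**3.4. Proof of Theorem C.** By (2.1), condition (b) forces $r>0$. Assume now that $r>0$.

The realization $|\mathcal I|$ consists of pairs $[C,\mu]$ with $\mu\in\Delta$, where $[C,\mu]=[C',\mu]$ if $C$ and $C'$ lie in one residue of type $J(\mu)$. It is a complete metric space in which any two points lie in a Euclidean apartment. For each chamber $C$ there is a retraction $|\mathcal I|\to\mathcal A$ sending $[C',\mu]$ to $w\mu$, where $w$ is the Weyl distance from $C$ to $C'$. It is $1$-Lipschitz, and isometric on each apartment containing $C$ [AB, §11.2].

With this notation, put
$$f([C',\mu])=\mu(H_{C'}),\qquad f_C([C',\mu])=(w\mu)(H_C).$$
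The function $f$ is well defined because $\mu$ vanishes on $\mathfrak h(J(\mu))$. Each $f_C$ is continuous and bounded below. Lemma 3.2(1) gives $f\ge f_C$, with equality on the closed chamber $C$. Thus $f=\max_Cf_C$ is lower semicontinuous and bounded below.

On an apartment, $f$ is the maximum of the $f_C$ with $C$ in that apartment. Each of these is a quadratic polynomial there, with leading term $\frac r2|\nu|^2$. So $f$ is convex on segments, and the midpoint $p''$ of $p$ and $p'$ satisfies
$$f(p'')\le\tfrac12\big(f(p)+f(p')\big)-\tfrac r8\,d(p,p')^2 .$$
Every minimizing sequence is therefore Cauchy, and $f$ has exactly one minimum.

The chambers containing a point $p=[C,\mu]$ form a residue $R$ of type $J(\mu)$. Every segment from $p$ begins in one of them. By convexity, $p$ minimizes $f$ if and only if it minimizes $f$ on each chamber of $R$. By Lemma 3.3, this holds if and only if $R$ is canonical and $\mu$ is the point with $H_R+r\mu^\sharp\in\mathbb R\mathbf c$. So canonical residues correspond bijectively to minima of $f$. ∎

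**3.5. The family attached to a point of $X$.** Define the closed $\Gamma_{M_J}$-invariant set
$$X_J^{ss}=\{z\in X_J:\ H(z\gamma)\ge0\text{ for all }\gamma\in\Gamma_{M_J}\}.$$
The degree of instability of [PS], with coset representatives taken in $\Gamma$, is
$$\deg x=\min_{J\subsetneq I,\ \gamma\in\Gamma}\rho_J(H(x\gamma)).$$

**Proposition.** *For every $x\in X$ there is a unique pair $(J,\gamma\Gamma_J)$ such that the $J$-coordinates of $x\gamma$ satisfy $z\in X_J^{ss}$ and $\sigma_i<1$ for all $i\notin J$. For this pair, $\deg x=\rho(H(x\gamma)_J)$.*

*Proof.* The element $H(x\gamma)$ depends only on the chamber $\gamma\Gamma_\varnothing$. We check (3.1).

Let $\varphi_i:\mathrm{SL}_2(\mathbb R)\to\widehat G$ be the homomorphism attached to $\alpha_i$. Write $x\gamma=K\varphi_i(m)\exp(H')u$ in $\{i\}$-coordinates. The other chambers $i$-adjacent to $\gamma$ are the $\gamma\varphi_i(g)$ with $g\in\mathrm{SL}_2(\mathbb Z)$ not upper triangular. If $e_1$ is the first basis vector of $\mathbb R^2$, then $H(x\gamma\varphi_i(g))=H'+\log\|mge_1\|\,\check\alpha_i$. Hence
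$$H(x\gamma\varphi_i(g))-s_iH(x\gamma)=\log\big(\|me_1\|\,\|mge_1\|\big)\,\check\alpha_i .$$
The product of norms is at least $|\det(e_1,ge_1)|\ge1$, which proves (3.1).

The first assertion is now Theorem C. Let $R$ be the canonical residue. For any $J'$ and any chamber $C'$, Lemma 3.2(2) gives
$$\rho_{J'}(H_{C'})\ge\rho_{J'}(H_R)=\rho(H_R)-\rho(J')(H_R)\ge\rho(H_R).$$
Equality holds for $J'=J$ and $C'\in R$. ∎

# Part II. The bordification and its arithmetic quotient

## 4. Properness

**4.1. Bounding the Bruhat cell.** The following estimate is modelled on the classical proof of the Siegel property [Bo]; compare [Ga1, §21].

**Lemma.** *Given $a\ge0$ and $r_0>0$, there is a constant $a'$ with the following property. Let $x\in X$ and $\gamma\in\Gamma\cap BwB$, and put $H=H(x)$, $H'=H(x\gamma)$. Suppose that $\delta(H)\le-r_0$ and that $\alpha_i(H),\alpha_i(H')\le a$ for all $i$. Then:*

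1. *$|w|\le a'$ and $|\rho(H')-\rho(H)|\le a'$;*
2. *$\alpha_i(H),\alpha_i(H')\ge-a'$ whenever $s_i$ occurs in a reduced word for $w$.*

*Proof.* Put $\xi=\rho-w\rho$ and $\xi'=\rho-w^{-1}\rho$. Lemma 3.2(1) gives $H'\ge w^{-1}H$ and $H\ge wH'$. Applying $\rho$,
$$-\xi(H)\le\rho(H')-\rho(H)\le\xi'(H').\tag{4.1}$$
Each of $\xi,\xi'$ is a sum of $n=|w|$ distinct positive real roots. Every such root is $\beta+k\delta$, with $k\ge0$ and $\beta$ in a fixed finite set of positive roots. For $n$ distinct roots, the sum of the $k$ grows at least quadratically in $n$. Hence
$$\xi(H),\ \xi'(H')\le c_1n-c_2n^2$$
for constants $c_1$ and $c_2>0$ depending only on $a$ and $r_0$. With (4.1), this proves (1).

Expand $\xi$ and $\xi'$ in simple roots. The coefficients are non-negative integers, bounded by (1), and they are positive for the $i$ in (2). In the inequality $\xi(H)+\xi'(H')\ge0$, every term is then bounded above. So every term is also bounded below, which gives (2). ∎

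**4.2. A convergence criterion.**

**Proposition.** *Suppose that $y_n\to y$ and $y_n\gamma_n\to y'$ in $\overline Y$, with $\gamma_n\in\Gamma$. Then a subsequence of $(\gamma_n)$ converges to an element $\gamma\in\Gamma$ with $y'=y\gamma$.*

*Proof.* After translating by fixed elements, we may assume that $y,y'\in\overline Y_\varnothing$. This corner is open and metrizable, $Y$ is dense in it, and each $\gamma_n$ is a homeomorphism. So we may move each $y_n$ slightly and assume that $y_n\in Y$. Lemma 4.1 applies with uniform constants. Passing to a subsequence, we may assume that all $\gamma_n$ lie in one cell $BwB$.

*Step 1: we may assume that $\gamma_n\in\Gamma_J$ and $y,y'\in\overline Y_J$ for some $J\subsetneq I$.*

Suppose that $q(y)=0$. Let $J$ be the set of $j$ such that $s_j$ occurs in $w$. By Lemma 4.1(2), the $\varnothing$-coordinates $\sigma_j$, $j\in J$, of $y$ and $y'$ are positive. Hence $J\ne I$ and $y,y'\in\overline Y_J$. Also $\gamma_n\in\Gamma_J$.

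Suppose that $q(y)>0$, so that $y,y'\in Y$. Lift $y_n$ to $x_n=Kg_n$, where $g_n=\exp(H(x_n))u_n$ and $\rho(H(x_n))=0$. Then $H(x_n)$ and $u_n$ converge. The numbers $\alpha_i(H(x_n\gamma_n))$ converge, and $\rho(H(x_n\gamma_n))$ is bounded by Lemma 4.1(1). Therefore
$$\|g_n\gamma_nv_\lambda\|=e^{\lambda(H(x_n\gamma_n))}$$
is bounded.

The set $BwBv_\lambda$ lies in some $V_{\varnothing,N}$, and the $g_n$ converge in $\mathrm{GL}(V_{\varnothing,N})$. So the $\gamma_nv_\lambda$ form a bounded sequence in a lattice of finite rank, and we may assume that this sequence is constant. Then $\gamma_1^{-1}\gamma_n$ lies in the proper standard parabolic stabilizing $\mathbb Rv_\lambda$. Replace $y_n,y,\gamma_n$ by $y_n\gamma_1,\ y\gamma_1,\ \gamma_1^{-1}\gamma_n$.

*Step 2: convergence in $\Gamma_J$.*

Write $\gamma_n=m_nv_n$, $y_n=(z_n,\sigma_n,u_n)$ and $y_n\gamma_n=(z_nm_n,\sigma_n,u_n')$, as in (2.2). The group $\Gamma_{M_J}$ acts properly discontinuously on $X_J$, so we may assume that $m_n=m$ is constant. Then $v_n=(m^{-1}u_nm)^{-1}u_n'$ converges in $U_J$ to some $v$.

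On each $V_{J,N}$ the $v_n$ are automorphisms of a lattice, so they are eventually equal to $v$ there. Thus $v\in\Gamma$ and $\gamma_n\to mv$ in $\Gamma$. Formula (2.2) gives $y'=ymv$. ∎

**4.3. Properness on $\overline Y$.**

**Corollary.** *The space $\overline Y$ is Hausdorff, and $\Gamma$ acts properly on it with finite stabilizers.*

*Proof.* Taking $\gamma_n=1$ in Proposition 4.2 shows that limits are unique, so $\overline Y$ is Hausdorff.

The open subgroup $\Gamma_U$ acts on $\overline Y_\varnothing=\Sigma_\varnothing\times U$ by right multiplication, hence freely and jointly continuously. By (B2) and conjugation, the action of $\Gamma$ is jointly continuous.

Proposition 4.2 shows that $(y,\gamma)\mapsto(y,y\gamma)$ is closed and that stabilizers are compact. Each stabilizer meets a conjugate of the open subgroup $\Gamma_U$ trivially, so it is finite. ∎

**4.4. Failure of Siegel finiteness.** Let $U_{1/2}$ be the set of elements of $U$ whose Iwahori–Matsumoto coordinates lie in $[-\frac12,\frac12]$. Condition (SF-U) of [PS] would imply that $U_{1/2}\gamma$ meets $U_{1/2}$ for only finitely many $\gamma\in\Gamma_U$. But for a positive finite root $\alpha$ and every $n\ge0$,
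$$\chi_\alpha(-t^n/2)\,\chi_\alpha(t^n)=\chi_\alpha(t^n/2).$$
So (SF-U) is false. The same elements $\chi_\alpha(t^n)$ contradict the condition (SF) on Siegel sets.

In fact $\chi_\alpha(t^n)\to1$ in $\Gamma$, so every non-empty open set meets its translate by $\gamma$ for infinitely many $\gamma$. Proposition 4.2 is the correct form of the Siegel property: finiteness is replaced by relative compactness.

## 5. The tiling and the product decomposition

**5.1. Tiles.** Using $J$-coordinates, define the $\Gamma_J$-invariant subsets
$$\mathcal T_J=\{z\in X_J^{ss},\ \sigma_i<1\text{ for all }i\notin J\},\qquad\overline{\mathcal T}_J=\{z\in X_J^{ss},\ \sigma_i\le1\text{ for all }i\notin J\}$$
of $\overline Y_J$. The $\mathcal T_J$ are the images in $\overline Y$ of the parabolic pieces of [PS, §5.4].

**Lemma.** *For $q_1<1$, we have $\overline{\mathcal T}_J\cap\{q\le q_1\}=D\,\Gamma_J$ with $D$ compact. The sets $\overline{\mathcal T}_J\gamma$, for $\gamma\in\Gamma_J\backslash\Gamma$, are closed in $\overline Y$ and form a locally finite family.*

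*Proof.* By reduction theory for Chevalley groups [Bo], every $\Gamma_{M_J}$-orbit in $X_J$ meets a fixed Siegel set. On it the unipotent coordinate is bounded and the $\alpha_j(H(z))$, $j\in J$, are bounded above. So $\rho(J)(H(z))$ is bounded above.

This number is the sum of the coefficients of $H(z)$ in the basis $\check\alpha_j$. For $z\in X_J^{ss}$ these coefficients are non-negative, hence bounded. Thus $X_J^{ss}$ is covered by the $\Gamma_{M_J}$-translates of a compact subset. With Lemma 2.3 and (2.2), this proves the first assertion.

Let $y_n\in\overline{\mathcal T}_J\gamma_n$ converge to $y$. Choose $q_1<1$ bounding all $q(y_n)$, and write $y_n=y_n'\gamma_n'$ with $y_n'\in D$ and $\gamma_n'\in\Gamma_J\gamma_n$. By Proposition 4.2, along a subsequence we have $y_n'\to y'\in D$ and $\gamma'_n\to\gamma$, with $y=y'\gamma$. Since $\Gamma_J$ is open, $\Gamma_J\gamma_n=\Gamma_J\gamma$ for large $n$ in this subsequence. As $\overline Y$ is first countable, this proves both closedness and local finiteness. ∎

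**5.2. Faces of a tile.**

**Lemma.** *Let $y=(z,\sigma,u)\in\overline{\mathcal T}_J$ and put $J'=J\cup\{i:\sigma_i=1\}$. Then $J'\ne I$ and $y\in\mathcal T_{J'}$. Moreover $\sigma_i^{J'}=\sigma_i$ for $i\notin J'$, and $(z^{J'},u^{J'})$ does not depend on these $\sigma_i$.*

*Proof.* Since $q(y)<1$, we have $J'\ne I$. The statements about coordinates follow from §2.5. It remains to show that $z^{J'}\in X_{J'}^{ss}$. For this we may replace each $\sigma_i$, $i\notin J'$, by $\frac12$, and so assume that $y=\pi(x)$ with $x\in X$.

Apply Lemma 3.2(2) to the residue $\Gamma_J$. It gives $H(x\gamma)\ge H(x)_J=H(x)_{J'}$ for all $\gamma\in\Gamma$. For $\gamma\in\Gamma_{M_{J'}}$, this says that $H(z^{J'}\gamma)\ge0$. ∎

**5.3. The partition.**

**Proposition.** *The space $\overline Y$ is the disjoint union of the tiles $\mathcal T_J\gamma$, for $J\subsetneq I$ and $\gamma\in\Gamma_J\backslash\Gamma$.*

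*Proof.* On $Y$ this is Proposition 3.5. By Lemma 5.1, the union of the closed tiles is closed. It contains $Y$, so it is all of $\overline Y$. By Lemma 5.2, the tiles themselves then cover $\overline Y$.

Let $y\in\partial$, with $y\in\mathcal T_{J_1}$ and $y\gamma\in\mathcal T_{J_2}$. Both points lie in boundary components of standard parabolics, and these parabolics are conjugate by $\gamma$. So they are one parabolic $P_{J'}$, with $J'\supset J_1\cup J_2$ and $\gamma\in\Gamma_{J'}$.

In $J'$-coordinates $y=(z,0,u)$. Put $y_\varepsilon=(z,(\varepsilon,\dots,\varepsilon),u)\in Y$. By (2.2) and §2.5, we have $y_\varepsilon\in\mathcal T_{J_1}$ and $y_\varepsilon\gamma\in\mathcal T_{J_2}$ for small $\varepsilon>0$. Proposition 3.5 gives $J_1=J_2$ and $\gamma\in\Gamma_{J_1}$. ∎

**5.4. Proof of Theorem A.**

*Step 1: the radial scaling.* For $y=(z,\sigma,u)\in\mathcal T_J$, define
$$\theta(y)=\max_{i\notin J}(1-\sigma_i),\qquad\Phi_\tau(y)=\big(z,\ (1-\tau(1-\sigma_i))_{i\notin J},\ u\big)\quad\text{for }0<\tau\le1/\theta(y).\tag{5.1}$$
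Then $\Phi_\tau(y)\in\mathcal T_J$. By (2.2), $\theta$ is $\Gamma_J$-invariant and $\Phi_\tau$ commutes with $\Gamma_J$. By Proposition 5.3, they extend uniquely to a $\Gamma$-invariant function and a $\Gamma$-equivariant map.

By Lemma 5.2, the formulas (5.1) remain valid on $\overline{\mathcal T}_J$. Indeed, a coordinate $\sigma_i=1$ does not affect the maximum and is not moved. The closed tiles form a locally finite closed cover. So $\theta:\overline Y\to(0,1]$ is continuous, and $\Phi_\tau(y)$ is jointly continuous in $(y,\tau)$ on its domain.

We have
$$\theta(\Phi_\tau y)=\tau\theta(y),\qquad\Phi_\tau\Phi_{\tau'}=\Phi_{\tau\tau'},\qquad\partial=\{\theta=1\}.$$
Put $\mathsf b(y)=\Phi_{1/\theta(y)}(y)$. Then $(\mathsf b,\theta):\overline Y\to\partial\times(0,1]$ is an equivariant homeomorphism, with inverse $(b,\tau)\mapsto\Phi_\tau(b)$.

*Step 2: replacing $\theta$ by $q$.* The function $Q(b,\tau)=q(\Phi_\tau b)$ is continuous on $\partial\times(0,1]$. For $b\in\mathcal T_J$ it equals
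$$\prod_{i\notin J}\big(1-\tau(1-\sigma_i)\big)^{d_i}.$$
So for each $b$ it is a strictly decreasing bijection $(0,1]\to[0,1)$. The inverse function $\tau(b,q)$ is continuous, because
$$\{\tau>\tau_0\}=\{q<Q(b,\tau_0)\}\quad\text{and}\quad\{\tau<\tau_0\}=\{q>Q(b,\tau_0)\}$$
are open. Hence $(\mathsf b,q):\overline Y\to\partial\times[0,1)$ is a homeomorphism.

*Step 3: the center.* By Proposition 3.5 and Lemma 5.2, $\deg x=\rho(H(x)_J)$ whenever $x\in X$ and $\pi(x)\in\overline{\mathcal T}_J$. So the $\Gamma$-invariant function $\deg$ is continuous.

The map $(\pi,\rho\circ H):X\to Y\times\mathbb R$ is a homeomorphism, and $\deg-\rho\circ H$ is $Z$-invariant. Therefore $(\pi,\deg)$ is also a homeomorphism. Write $\mathsf b$ again for $\mathsf b\circ\pi$. It follows that $(\mathsf b,q,q\tanh\deg)$ is a bijection $\overline X\to\partial\times\Theta$, which restricts to a homeomorphism between the open sets $X$ and $\partial\times(\Theta\setminus\{0\})$.

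Let $b\in\partial$. By (B3) and Step 2, the sets $\{\mathsf b\in O,\ q<\varepsilon\}$, with $O$ a neighborhood of $b$ in $\partial$, form a neighborhood basis at $b$ in $\overline X$. Their images form a neighborhood basis at $(b,0)$ in $\partial\times\Theta$. So the bijection is a homeomorphism. ∎

**5.5. Proof of Theorem B.** By Corollary 4.3, the action on $\overline Y$ is proper with finite stabilizers. The same then holds on the closed invariant subset $\partial$, and on $\overline X\cong\partial\times\Theta$. Properness passes to closed subgroups, and quotients by proper actions are Hausdorff.

Lemma 5.1 and Proposition 5.3 show that $\partial$ is covered by the translates of a compact set. So $\partial/\Gamma$ is compact, Hausdorff and second countable, hence metrizable. The two product formulas follow from Theorem A. ∎

**5.6. Proof of the Corollary in §1.2.1.** By Theorem A, $\mathsf b$ maps each slice of $Y$ homeomorphically onto $\partial$. By (F2) and (F3), a slice is $\mathbb R^\ell\times U\cong\mathbb R^{\mathbb N}$. This proves (1).

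Both sets in (2) have the form $\partial\times\Theta_0$, where $\Theta_0$ is a compact convex subset of the convex set $\Theta$. Move each point of $\Theta$ along a segment to its nearest point in $\Theta_0$. ∎

**Remark.** Theorem A cannot be made $\widehat G_{\mathbb Q}$-equivariant. The rational element $\exp(\log2\cdot\check\alpha_i)$ fixes the point $1\in\mathbf e(B)=U$, but has no fixed point in $Y$.

## 6. On the cohomology of $\Gamma$

**6.1. Proof of Theorem D(1).** Let $\mathsf p:\partial\to\partial/\Gamma$ be the projection. A section of $\widetilde M$ over an open set is a locally constant $M$-valued function $f$ on its preimage with $f(y\gamma)=\gamma^{-1}f(y)$.

Let $y\in\partial$ have stabilizer $F$. Proposition 4.2 implies:

$(*)$ If $\Gamma'\supset F$ is an open subgroup, then $y$ has an open neighborhood $O$ such that $O\gamma\cap O\ne\varnothing$ only for $\gamma\in\Gamma'$.

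Applying $(*)$ to the stabilizer of a vector of $M^F$ shows that the stalk of $\widetilde M$ at $\mathsf p(y)$ is $M^F$. Since $F$ is finite, $M\mapsto\widetilde M$ is exact. So $H^*(\partial/\Gamma,\widetilde M)$ is a cohomological functor of $M$. Its degree zero term is $M^\Gamma$, because $\partial$ is connected. It remains to show that it is effaceable.

The module $M$ embeds in the discrete module $M'$ of functions $\Gamma\to M$ that are left-invariant under some open subgroup, by $m\mapsto(\gamma\mapsto\gamma^{-1}m)$. Let $\underline M$ be the constant sheaf on $\partial$. Evaluation at $1$ identifies $\widetilde{M'}$ with $\mathsf p_*\underline M$. The inverse sends $g$ to $f(y)(\gamma)=g(y\gamma)$. This $f$ is constant on connected open sets and takes values in $M'$, because $\partial$ is locally connected and the action is continuous.

We claim that $R^k\mathsf p_*\underline M=0$ for $k>0$. Let $O^*$ be an invariant open set containing $y$, and identify $\partial$ with a slice $\mathbb R^\ell\times U$. Choose a neighborhood $O_1\subset O^*$ of $y$ that is the preimage of a ball in $\mathbb R^\ell\times U_{\varnothing,N}$. In exponential coordinates it is convex, hence contractible.

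The set $O_1$ is invariant under an open subgroup $\Gamma_1$, which we may shrink so that $F$ normalizes it. Apply $(*)$ to $\Gamma'=F\Gamma_1$, taking $O$ so small that $OF\subset O_1$. Then $O\Gamma$ is the disjoint union of the open sets $O\Gamma'\gamma$, for $\gamma\in\Gamma'\backslash\Gamma$. Each lies in a contractible subset $O_1\gamma$ of $O^*$. So restriction from $O^*$ to $O\Gamma$ is zero in positive degrees, which proves the claim.

It follows that $H^k(\partial/\Gamma,\widetilde{M'})=H^k(\partial,\underline M)=0$ for $k>0$, as required. The statement for constant coefficients follows from Theorem B and homotopy invariance. ∎

**6.2. A spectral sequence.** Let ${}^JW=\{w:w^{-1}\alpha_j>0\text{ for }j\in J\}$. Let $\mathcal V_J(\mu)$ be the irreducible representation of the Levi factor of $P_J$ with highest weight $\mu$. The next result adapts Harder's description of boundary cohomology [Ha].

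**Proposition.** *There is a spectral sequence converging to $H^{k+n}(\Gamma,\mathbb R)$, with $0\le k\le\ell$ and*
$$E_1^{k,n}\cong\bigoplus_{|I\setminus J|=k+1}\ \bigoplus_{w\in{}^JW}H^{\,n-|w|}\big(\Gamma_{M_J},\,\mathcal V_J(w\rho-\rho)\big).$$

*Proof.* Let $\mathcal E_J\subset\partial/\Gamma$ be the image of the components whose type is contained in $J$. These sets are closed, and $\mathcal E_J\cap\mathcal E_{J'}=\mathcal E_{J\cap J'}$. The closed cover by the $\mathcal E_{I\setminus\{i\}}$ gives a spectral sequence with $E_1^{k,n}=\bigoplus_{|I\setminus J|=k+1}H^n(\mathcal E_J)$. We compute these groups.

The union of the $\mathbf e(P)$ with $P\subset P_J$ is $\overline X_J\times U_J$, where $\overline X_J$ is the classical bordification [PS, §5.3]. Each translate of $\overline Y_\varnothing$ meets exactly one translate of this union. Hence $\mathcal E_J=(\overline X_J\times U_J)/\Gamma_J$.

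The image $\Lambda_N$ of $\Gamma_{U_J}$ in $U_{J,N}$ is discrete, and it is cocompact by Lemma 2.3. Consider the compact Hausdorff spaces
$$\mathcal E_{J,N}=(\overline X_J\times U_{J,N})/(\Gamma_{M_J}\ltimes\Lambda_N).$$
The map $\mathcal E_J\to\varprojlim\mathcal E_{J,N}$ is surjective by compactness. It is injective because stabilizers in $\Gamma_{M_J}$ are finite, and an element of $U_J$ with image in $\Lambda_N$ for infinitely many $N$ lies in $\Gamma$. So it is a homeomorphism. Continuity of Čech cohomology gives
$$H^*(\mathcal E_J)=\varinjlim H^*(\Gamma_{M_J}\ltimes\Lambda_N,\mathbb R).$$

Let $\mathfrak u_{J,N}$ be the Lie algebra of $U_{J,N}$. By Nomizu's theorem [No], the Hochschild–Serre spectral sequence of the semidirect product has $E_2^{a,b}=H^a(\Gamma_{M_J},H^b(\mathfrak u_{J,N}))$. It is computed by the $\Gamma_{M_J}$-invariant forms on $X_J$ with values in the complex $\bigwedge^*\mathfrak u_{J,N}^*$. This complex of $M_J$-modules splits by complete reducibility, so the spectral sequence degenerates.

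The cohomology of the arithmetic group $\Gamma_{M_J}$ commutes with direct limits [BS]. The limit of the complexes $\bigwedge^*\mathfrak u_{J,N}^*$ is the cochain complex built on the graded dual of the nilradical $\mathfrak u_J$. By the Garland–Lepowsky theorem [GL], its cohomology is
$$H^b(\mathfrak u_J)=\bigoplus_{w\in{}^JW,\ |w|=b}\mathcal V_J(w\rho-\rho).\qquad∎$$

Only finitely many $w$ contribute to each degree. Arithmetic groups have finite-dimensional cohomology with finite-dimensional coefficients [BS]. This proves Theorem D(2).

**6.3. Example: the loop group of $\mathrm{SL}_2$.** We prove Theorem D(3). Here $I=\{1,2\}$, and $\partial/\Gamma=\mathcal E_1\cup\mathcal E_2$ with intersection $\mathcal E_\varnothing$.

The entries of the Cartan matrix are even, so the finite group $M_\varnothing$ is central. Hence $H^n(\mathcal E_\varnothing)=H^n(\mathfrak u_\varnothing)$, which has dimension $2$ for $n\ge1$.

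For $j=1,2$, the group $\Gamma_{M_j}$ acts with finite kernel through a discrete subgroup of $\mathrm{PSL}_2(\mathbb R)$ containing $\mathrm{PSL}_2(\mathbb Z)$. That subgroup is $\mathrm{PSL}_2(\mathbb Z)$, which is maximal. There is one $w\in{}^{\{j\}}W$ of each length $b$, and $(w\rho)(\check\alpha_j)=2b+1$. So $H^b(\mathfrak u_j)=\operatorname{Sym}^{2b}\mathbb R^2$. Therefore $H^0(\mathcal E_j)=\mathbb R$, $H^1(\mathcal E_j)=0$, and
$$H^n(\mathcal E_j)=H^1\big(\mathrm{PSL}_2(\mathbb Z),\operatorname{Sym}^{2n-2}\mathbb R^2\big)\qquad(n\ge2).$$

For $n\ge2$, the Eichler–Shimura isomorphism [Sh, Ch. 8] and the Eisenstein series of weight $2n$ give an exact sequence of real vector spaces
$$0\to S_{2n}\to H^n(\mathcal E_j)\to H^1\big(\mathbb Z,\operatorname{Sym}^{2n-2}\mathbb R^2\big)\to0,$$
in which the last map is restriction to the cusp.

By naturality of the Hochschild–Serre sequence, the image $L_j$ of $H^n(\mathcal E_j)$ in $H^n(\mathcal E_\varnothing)$ is the kernel of $H^n(\mathfrak u_\varnothing)\to H^n(\mathfrak u_j)$. This kernel is the weight line $H^1(\mathfrak u_\varnothing/\mathfrak u_j,\operatorname{Sym}^{2n-2}\mathbb R^2)$, on which $\check\alpha_j$ acts by $-2n$. Since $\mathbf c=\check\alpha_1+\check\alpha_2$ acts by zero, $L_1\ne L_2$. So for $n\ge2$ the map
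$$H^n(\mathcal E_1)\oplus H^n(\mathcal E_2)\to H^n(\mathcal E_\varnothing)$$
is surjective, with kernel $S_{2n}\oplus S_{2n}$. As $S_4=0$, the Mayer–Vietoris sequence gives
$$H^0=\mathbb R,\qquad H^1=0,\qquad H^2\cong H^1(\mathcal E_\varnothing)=\mathbb R^2,\qquad H^n\cong S_{2n}\oplus S_{2n}\quad(n\ge3).\qquad∎$$
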